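# Approximation Algorithm and Hardness for Non-Boolean Quantum MAX $k$-CSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum version of MAX $k$-CSP$_d$: maximize the energy of a sum of positive semidefinite terms, each acting on $k$ particles of dimension $d$. We give a deterministic polynomial-time algorithm with approximation factor $1/(15k\,d^{k-1})$ on all instances. The trivial factor is $1/d^k$, and the exponent $k-1$ is optimal unless $P=NP$. The analysis rests on a monogamy inequality whose constants do not depend on $d$.

For $k=2$ we prove matching hardness: under the Unique Games Conjecture, the optimal factor is $\Theta(1/d)$. The optimal classical factor is $\Theta(\log d/d)$, so the quantum problem is asymptotically harder to approximate than the classical one.

## 1 Introduction

We study the approximability of MAX $k$-LH$_d$, the maximization version of the $k$-local Hamiltonian problem. An instance consists of $n$ qudits, each with state space $\mathbb C^d$, and a Hamiltonian $H=\sum_C h_C$. Each term $h_C$ is positive semidefinite and acts on a set $C$ of $k$ qudits. The goal is to find a state whose energy is close to the largest eigenvalue $\lambda(H)$. If all terms are diagonal projections, this is the constraint satisfaction problem MAX $k$-CSP$_d$.

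The classical problem is well understood. Makarychev and Makarychev [MM] gave an $\Omega(kd/d^k)$ approximation for $k\ge\Omega(\log d)$, which is optimal for $k\ge d$ by a result of Chan [Cha]. In the Boolean case, Bakshi [Bak] and Makarychev [Mak] recently found the optimal leading constant. For fixed $k$, there is an $\Omega(\log d/d^{k-1})$ approximation, due to Kindler, Kolla and Trevisan [KKT] for $k=2$ and to Manurangsi, Nakkiran and Trevisan [MNT] in general. It is optimal under the Unique Games Conjecture (UGC) [KKMO, KS, GL]. Minzer and Zheng [MZ] proved that the factor $1/d^{k-1-\varepsilon}$ is NP-hard to achieve for large $d$.

Much less is known about the quantum problem. The maximally mixed state gives a $1/d^k$ approximation. Gharibian and Kempe [GK] proved that some product state achieves $1/d^{k-1}$, but their algorithm for finding such a state applies only to dense instances. For $k=d=2$, there are nontrivial algorithms for all instances [HLP, PT]. For $k=2$ and any $d$, Jorquera, Kolla, Kordonowy, Sandhu and Wayland [JKKSW] obtained the factor $1/d$ when every term projects onto a maximally entangled state. To our knowledge, no algorithm for general instances was known to improve on the order $1/d^k$ as $d$ grows, even for $k=2$.

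We prove two results.

- **Algorithm (Theorem 4.1).** For all $k$ and $d$, MAX $k$-LH$_d$ has a $1/(15k\,d^{k-1})$ approximation. A variant outputs a product state and attains the bound of [GK] on every instance, up to a factor depending only on $k$.
- **Hardness (Theorem 6.2).** Under UGC, it is NP-hard to approximate MAX $2$-LH$_d$ within $c/d$, for an absolute constant $c$.

So the 2-local problem is settled up to a constant factor, and the logarithmic gain of classical algorithms has no quantum counterpart. A proof of UGC was recently announced [OAI]. Given that result, the second theorem is an unconditional NP-hardness statement.

**Related work.** Monogamy bounds have been combined with matchings for Quantum Max Cut [AGM, LP] and in [JKKSW]. Our algorithm carries this idea over to arbitrary terms of arbitrary arity. Brandão and Harrow [BH] showed that product states are nearly optimal on graphs of high degree. Hwang, Neeman, Parekh, Thompson and Wright [HNPTW] used this fact to transfer hardness from a product-state problem to a Hamiltonian problem, and we take the same route. Our gap instance is a matrix version of the geometric instances of [FS, KV].

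**Overview.** A classical clause is satisfied only if each of its literals is. Hence one can bound the optimum by keeping a single literal of each clause. The quantum analogue of discarding a variable is a partial trace, but a partial trace can decrease the energy of an entangled term by a factor of $d$. We show that a suitable choice of qudits avoids this loss. There is always a term whose qudits can be traced out of the terms that partially overlap it, with no decrease in $\lambda(H)$. Repeating this step bounds $\lambda(H)$ by the value of a set packing problem, which we solve greedily.

The classical factor $\log d$ comes from the fact that the largest of $d$ Gaussians is about $\sqrt{\log d}$ times a typical one. In contrast, the largest eigenvalue of a Gaussian matrix is only a constant times a typical one. We construct a gap instance with unitary symmetry, on which every solution is a conjugation-equivariant function of Gaussian matrices. We then show that low-degree equivariant polynomials have no large eigenvalues either.

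*Remark 1.1.* For fixed $k\ge3$, a gap of $O(\log d)$ remains between our algorithm and the hardness inherited from the classical problem. For algorithms that output product states there is no such gap, since a single random rank-one term has product-state energy $O_k(d^{1-k})$ [TS]. Our result concerns large alphabets: for $d\le k$ it does not improve on the maximally mixed state.

## 2 Preliminaries

We assume $k\ge2$. By padding with identities, we may also assume that every term acts on exactly $k$ qudits. Terms are given as explicit matrices. We identify an operator on a set of qudits with its tensor product with the identity on the others. We write $\|\cdot\|$ for the operator norm and $\operatorname{tr}_S$ for the (unnormalized) partial trace over $S$.

**Definition 2.1.** For a nonempty set $S$ of qudits, the *marginal* of $H$ on $S$ is
$$H_S=\sum_{C\supseteq S}\operatorname{tr}_{C\setminus S}h_C .$$
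Two sets *cross* if they intersect and neither contains the other.

The rest of this section is needed only for the hardness result.

Consider a classical 2-CSP with a finite alphabet $\Sigma$ and a finite set of payoff functions $\pi:\Sigma^2\to[0,1]$. An instance is a probability distribution on constraints $(u,v,\pi)$, and $OPT$ is the largest expected payoff of an assignment. The basic SDP relaxation has a unit vector $\mathbf e$ and a vector $u_a$ for every variable $u$ and label $a$:

$$\begin{aligned}
\text{maximize}\quad&\mathbb E_{(u,v,\pi)}\sum_{a,b}\pi(a,b)\langle u_a,v_b\rangle\\
\text{subject to}\quad&\textstyle\sum_a u_a=\mathbf e,\quad\langle u_a,u_b\rangle=0&&\text{for all }u\text{ and }a\ne b,\\
&\langle u_a,v_b\rangle\ge0&&\text{for all constraints }(u,v,\pi)\text{ and all }a,b.
\end{aligned}$$

**Theorem 2.2 (Raghavendra [Rag]).** Assume UGC. Suppose that some instance has $SDP\ge c$ and $OPT\le s$. Then for every $\eta>0$, it is NP-hard to distinguish $OPT\ge c-\eta$ from $OPT\le s+\eta$ on instances with the same alphabet and payoff functions.

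Let $\mathcal E$ be the real vector space of $d\times d$ Hermitian matrices, with inner product $\operatorname{tr}(XY)$. A standard Gaussian $X\in\mathcal E$ is called a *GUE matrix*. It satisfies $\mathbb E X_{ij}X_{lm}=\delta_{im}\delta_{jl}$. The standard tail bound for its norm gives an absolute constant $K\ge1$ such that
$$\mathbb E\|X\|^p\le(K\sqrt d)^p\qquad\text{for }1\le p\le d. \tag{1}$$

The following inequality of Haagerup type [Haa] is proved in Appendix A. Its bound does not depend on the number of matrices.

**Lemma 2.3.** Let $d$ be sufficiently large and $s\le\log_2d$. Let $X_1,X_2,\dots$ be independent GUE matrices. Let $Z=\sum_w b_wX_{w_1}\cdots X_{w_s}$ be a finite sum over words with $s$ distinct letters, where $b_w\in\mathbb C$. Then
$$\mathbb E\|Z\|\le2(K\sqrt d)^s\|b\|_2.$$

## 3 Bounding the Maximum Energy

In this section we bound $\lambda(H)$ in terms of the marginals of $H$.

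Let $G=\sum_Tg_T$ be a Hamiltonian with one nonzero positive semidefinite term for each set $T$ in some family of nonempty sets, called its *supports*. For a support $S$, let $G^S=\sum_Tg_T^S$, where
$$g_T^S=\begin{cases}
g_T&\text{if }T\supseteq S\text{ or }T\cap S=\emptyset,\\
\|g_T\|\cdot I&\text{if }T\subsetneq S,\\
\operatorname{tr}_{S\cap T}g_T&\text{if }T\text{ crosses }S.
\end{cases}\tag{2}$$
We say that $G^S$ is obtained by *cutting along* $S$. We call $S$ *active* if some support crosses $S$ or is a proper subset of $S$. If $S$ is not active, then $G^S=G$.

**Lemma 3.1.** Let $\Psi$ be a unit top eigenvector of $G$. Suppose that $\langle\Psi|g_T|\Psi\rangle>0$ for some active $T$. Then $\lambda(G^S)\ge\lambda(G)$ for some active $S$.

*Proof.* Write each $g_T$ as a positive combination of *nested* spectral projections, so that the coefficients sum to $\|g_T\|$. This gives $G=\sum_aw_aP_a$, where the projection $P_a$ has support $S_a$. Projections with the same support commute. We apply the notation (2) to the projections as well. Then $G^S=\sum_bw_bP_b^S$.

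**Claim.** If $P$ and $Q$ are two of these projections, with supports $S$ and $T$, then
$$PQ+QP\preceq P\,Q^S P+Q\,P^TQ. \tag{3}$$
(Here the superscript $T$ refers to (2), not to transposition.)

*Proof.* If $S=T$ or $S\cap T=\emptyset$, then $P$ and $Q$ commute, and (3) is an equality. If $T\subsetneq S$, the right side minus the left side is
$$P+QPQ-PQ-QP=(I-Q)P(I-Q)\succeq0 .$$
The case $S\subsetneq T$ is symmetric.

Suppose that $S$ and $T$ cross. Let $|i\rangle$ range over an orthonormal basis for the qudits in $S\cap T$. Write $P=\sum_\alpha|p_\alpha\rangle\langle p_\alpha|$ and $Q=\sum_\beta|q_\beta\rangle\langle q_\beta|$, and expand
$$|p_\alpha\rangle=\sum_i|i\rangle|p_{\alpha i}\rangle,\qquad|q_\beta\rangle=\sum_i|i\rangle|q_{\beta i}\rangle .$$
The vectors $p_{\alpha i}$ and $q_{\beta i}$ live on the disjoint sets $S\setminus T$ and $T\setminus S$. For an arbitrary vector $\chi$, define two families of vectors on the qudits outside $S\cup T$:
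$$x_{\alpha\beta i}=\big(\langle p_\alpha|\otimes\langle q_{\beta i}|\big)\chi,\qquad y_{\alpha\beta i}=\big(\langle p_{\alpha i}|\otimes\langle q_\beta|\big)\chi .$$
We have
$$P\chi=\sum_{\alpha,i}|i\rangle|p_{\alpha i}\rangle\otimes\langle p_\alpha|\chi,\qquad Q\chi=\sum_{\beta,i}|i\rangle|q_{\beta i}\rangle\otimes\langle q_\beta|\chi,$$
and therefore $\langle P\chi,Q\chi\rangle=\sum_{\alpha,\beta,i}\langle x_{\alpha\beta i},y_{\alpha\beta i}\rangle$.

Since $\operatorname{tr}_{S\cap T}Q=\sum_{\beta,i}|q_{\beta i}\rangle\langle q_{\beta i}|$, and similarly for $P$, we also have
$$\sum\|x_{\alpha\beta i}\|^2=\langle\chi|P\,Q^SP|\chi\rangle,\qquad\sum\|y_{\alpha\beta i}\|^2=\langle\chi|Q\,P^TQ|\chi\rangle .$$
Now (3) follows from $2\operatorname{Re}\langle x,y\rangle\le\|x\|^2+\|y\|^2$. ∎

Summing (3) over all ordered pairs with weights $w_aw_b$ gives
$$G^2\preceq\sum_aw_a\,P_aG^{S_a}P_a .$$
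Let $m_a=w_a\|P_a\Psi\|^2$, so that $\sum_am_a=\lambda(G)$. Evaluating both sides on $\Psi$, we obtain
$$\sum_am_a\big(\lambda(G^{S_a})-\lambda(G)\big)\ge0 .$$
The summands with inactive $S_a$ vanish, and $m_a>0$ for some $a$ with active $S_a$. Hence $\lambda(G^{S_a})\ge\lambda(G)$ for some active $S_a$. ∎

**Theorem 3.2 (Monogamy inequality).** For every instance $H$ of MAX $k$-LH$_d$, there is a family $\mathcal T$ of nonempty sets of qudits such that
$$\lambda(H)\le\sum_{T\in\mathcal T}\|H_T\|,$$
and for every $s$, each qudit belongs to at most $\binom{k-1}{s-1}$ sets of size $s$ in $\mathcal T$.

*Proof.* We maintain a list $\mathcal T$ and a Hamiltonian $G$ with
$$\lambda(H)\le\sum_{T\in\mathcal T}\|H_T\|+\lambda(G). \tag{4}$$
Each original term $h_C$ either has been removed, or has a nonempty current support $s(C)\subseteq C$ and contributes $\operatorname{tr}_{C\setminus s(C)}h_C$ to the term $g_{s(C)}$. In particular, $g_T\preceq H_T$ at all times. Initially $\mathcal T$ is empty and $G=H$.

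While $G$ has an active support, take a top eigenvector of $G$ and do the following.

- If all active terms have zero energy in this eigenvector, remove them. This does not decrease $\lambda(G)$.
- Otherwise, cut along the set $S$ given by Lemma 3.1. Each support $T$ that crosses $S$ becomes $T\setminus S$. For each support $T\subsetneq S$, remove the scalar term $\|g_T\|\cdot I$ and add $T$ to $\mathcal T$.

Both steps preserve (4) and decrease the sum of $|s(C)|$ over the remaining terms, so the process stops. At that point no two supports cross or are nested, so they are pairwise disjoint. We add them to $\mathcal T$. Since $\lambda(G)\le\sum_T\|g_T\|$, the required inequality follows.

It remains to count. After a cut along $S$, every support contains $S$ or is disjoint from it. This remains true later, because each new support is the difference of two old ones. Consequently, no set enters $\mathcal T$ twice.

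For the same reason, the cut sets containing a qudit $v$, followed by the final support containing $v$ if there is one, form an increasing chain. The last set of this chain has size at most $k$ and contains every $T\in\mathcal T$ with $v\in T$. So at most $\binom{k-1}{s-1}$ such sets $T$ have size $s$. ∎

*Remark 3.3.* Consider a star with $D$ edges, each carrying the projection onto $d^{-1/2}\sum_i|ii\rangle$. One cut gives the bound $1+(D-1)/d$, which is the exact maximum energy.

## 4 Approximation Algorithm for MAX $k$-LH$_d$

We now turn Theorem 3.2 into an algorithm.

**Theorem 4.1.** There are deterministic polynomial-time algorithms that, given an instance $H$ of MAX $k$-LH$_d$, find

(a) a tensor product of states on at most $k$ qudits each, with energy at least $\dfrac{\lambda(H)}{15k\,d^{k-1}}$;

(b) a tensor product of single-qudit states, with energy at least $\dfrac{\lambda(H)}{k(k+1)2^k\,d^{k-1}}$.

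*Proof.* The maximally mixed state has energy $d^{-k}\sum_C\operatorname{tr}h_C\ge d^{-k}\lambda(H)$. So in part (a) we may assume $d\ge k$.

Let $z=d$ in part (a) and $z=1$ in part (b). For every set $B$ of at most $k$ qudits, we can find a unit vector $\varphi_B$ with
$$\langle\varphi_B|H_B|\varphi_B\rangle\ge(z/d)^{|B|-1}\|H_B\|. \tag{5}$$
In part (a), take a top eigenvector of $H_B$. In part (b), expand this eigenvector in the standard basis of all but one of the qudits, and normalize the longest of the $d^{|B|-1}$ components. The result is a product vector whose squared overlap with the eigenvector is at least $d^{1-|B|}$.

---

**Greedy Packing Algorithm**

**Input:** an instance $H$ and the parameter $z$.

**Output:** a state of the $n$ qudits.

- For every nonempty subset $S$ of the support of a term, compute $\gamma_S=z^{|S|-1}\|H_S\|$.
- Go through these sets in decreasing order of $\gamma_S/|S|$. Select a set if it is disjoint from all sets selected so far. Call the selected sets *blocks*.
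- Mark each block independently with probability $1/k$.
- Put each marked block $B$ in the state $\varphi_B$. Put every other qudit in an independent, uniformly random standard basis state.

---

Let $\Gamma=\sum_B\gamma_B$, where the sum is over all blocks. We compare both the expected energy and $\lambda(H)$ with $\Gamma$.

Consider a term $h_C$ and a block $B\subseteq C$. At most $k$ blocks meet $C$. So with probability at least $\frac1k(1-\frac1k)^{k-1}\ge\frac1{ek}$, the block $B$ is the only marked one among them. Given this event, the expected energy of $h_C$ is
$$d^{|B|-k}\langle\varphi_B|\operatorname{tr}_{C\setminus B}h_C|\varphi_B\rangle.$$
For fixed $C$, these events are disjoint, and the energy of $h_C$ is never negative. Summing over $C$ and $B$ and using (5), we get
$$\mathbb E[\text{energy}]\ge\frac1{ek}\sum_Bd^{|B|-k}\langle\varphi_B|H_B|\varphi_B\rangle\ge\frac{\Gamma}{ek\,d^{k-1}}. \tag{6}$$

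Let $y_v=\gamma_B/|B|$ if $v$ lies in a block $B$, and $y_v=0$ otherwise. Then $\sum_vy_v=\Gamma$. By the greedy rule, $\gamma_T/|T|\le\max_{v\in T}y_v\le\sum_{v\in T}y_v$ for every $T$. Theorem 3.2 now gives
$$\lambda(H)\le\sum_{T\in\mathcal T}\frac{|T|}{z^{|T|-1}}\sum_{v\in T}y_v\le\Gamma\sum_{s=1}^k\binom{k-1}{s-1}\frac{s}{z^{s-1}}=\Gamma\Big(1+\frac1z\Big)^{k-2}\Big(1+\frac kz\Big).$$
For $z=d\ge k$, the right side is at most $2e\Gamma$. For $z=1$, it equals $(k+1)2^{k-2}\Gamma$. Together with (6), this proves both bounds in expectation, since $2e^2<15$ and $e<4$. The slack in these constants absorbs the error of computing eigenvectors approximately.

The energy of each term depends on at most $2k$ random choices. Hence the method of conditional expectations derandomizes the algorithm in time polynomial in the input size. ∎

## 5 Noise Stability of Equivariant Maps

In this section we prove the estimate behind the hardness result. We assume that $d$ exceeds a sufficiently large absolute constant.

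Give $\mathcal E^R$ the standard Gaussian measure. For $A=(A_1,\dots,A_R)$ and a unitary $U$, write $UAU^\dagger$ for the simultaneous conjugate. A matrix-valued function $f$ on $\mathcal E^R$ is *equivariant* if $f(UAU^\dagger)=Uf(A)U^\dagger$ for all $U$ and $A$. Let $\|f\|_2^2=\mathbb E\operatorname{tr}(ff^\dagger)$.

**Lemma 5.1.** Let $F$ be an equivariant function whose entries are combinations of Hermite polynomials of total degree exactly $j\le\log_2d$. Then, for every $R$,
$$\mathbb E\|F(A)\|\le\sqrt{12}\,(2eK^2)^{j/2}\,\frac{\|F\|_2}{\sqrt d}.$$

*Proof.* We first apply Gaussian decoupling [Kwa]. Let $T$ be the symmetric $j$-linear map for which $T(A,\dots,A)$ is the top-degree part of $F$. It is equivariant. Let $A^1,\dots,A^j$ be independent copies of $A$, and regard $T=T(A^1,\dots,A^j)$ as a random matrix. Then
$$\|F\|_2^2=j!\,\|T\|_2^2,\qquad\mathbb E\Big[T\ \Big|\ \tfrac{A^1+\dots+A^j}{\sqrt j}=A\Big]=j^{-j/2}F(A).$$
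By Jensen's inequality, $\mathbb E\|F\|\le j^{j/2}\,\mathbb E\|T\|$. Since $j^j\le e^jj!$, it suffices to prove
$$\mathbb E\|T\|\le\sqrt{12}\,(2K^2)^{j/2}\|T\|_2/\sqrt d. \tag{7}$$

Write $T=\sum_{r\in[R]^j}T_r(A^1_{r_1},\dots,A^j_{r_j})$. For each $r$, the multilinear form $\operatorname{tr}\big(X_0T_r(X_1,\dots,X_j)\big)$ is invariant under simultaneous conjugation. By Schur–Weyl duality, it is a linear combination of the forms $\operatorname{tr}\big(P_\pi(X_0\otimes\dots\otimes X_j)\big)$, where $P_\pi$ permutes the tensor factors. Therefore
$$T=\sum_{\pi,r}c_{\pi,r}M_{\pi,r},$$
where $\pi$ ranges over the permutations of $\{0,\dots,j\}$. The matrix $M_{\pi,r}$ is the product of the $A^i_{r_i}$ along the cycle of $\pi$ through $0$ (omitting $0$), multiplied by the traces of the products along the other cycles.

GUE matrices have identity covariance, so
$$\mathbb E\operatorname{tr}(M_{\pi,r}M_{\pi',r'}^\dagger)=\mathbf 1[r=r']\operatorname{tr}(P_\pi P_{\pi'}^\dagger)=\mathbf 1[r=r']\,d^{\,\mathrm{cycles}(\pi^{-1}\pi')}.$$
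This Gram matrix has diagonal entries $d^{j+1}$. The off-diagonal entries of each row sum to $d(d+1)\cdots(d+j)-d^{j+1}$, which is at most $d^{j+1}/2$. Hence
$$\tfrac12d^{j+1}\|c\|_2^2\le\|T\|_2^2. \tag{8}$$

For $S\subseteq[j]$, let $T_S$ collect the summands in which the cycle through $0$ has element set $S\cup\{0\}$. Let $c_S$ be their coefficient vector, and let $s=|S|$. Then $T_S$ is a linear combination of words with $s$ distinct letters from the families $A^i$, $i\in S$. Its coefficients $b_w$ depend only on the other families. The same Gram computation, now for permutations of $[j]\setminus S$, gives
$$\mathbb E\|b\|_2^2\le\tfrac32d^{\,j-s}\|c_S\|_2^2.$$
Condition on the families outside $S$ and apply Lemma 2.3:
$$\mathbb E\|T_S\|\le2(K\sqrt d)^s\,\mathbb E\|b\|_2\le\sqrt6\,K^jd^{j/2}\|c_S\|_2 .$$
Finally, $\sum_S\|c_S\|_2\le2^{j/2}\|c\|_2$. Summing over $S$ and using (8) proves (7). ∎

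From now on, fix the absolute constant $\rho=1/(4eK^2)$.

**Lemma 5.2.** Let $f$ and $g$ be measurable equivariant maps from $\mathcal E^R$ to density matrices. Let $A$ and $B$ be $\rho$-correlated standard Gaussians in $\mathcal E^R$. Then
$$\mathbb E\operatorname{tr}\big(f(A)g(B)\big)\le25/d .$$

*Proof.* Let $f_j$ be the degree-$j$ Hermite component of $f$. It is equivariant, because conjugation is an orthogonal transformation of $\mathcal E^R$. Since $f(A)$ is a density matrix,
$$\|f_j\|_2^2=\mathbb E\operatorname{tr}(ff_j)\le\mathbb E\|f_j\|.$$
By Lemma 5.1, it follows that $\|f_j\|_2^2\le12(2eK^2)^j/d$ for $j\le\log_2d$. We also have $\sum_j\|f_j\|_2^2\le1$. The same bounds hold for $g$. Since $\rho^j\le1/d$ for $j>\log_2d$,
$$\mathbb E\operatorname{tr}\big(f(A)g(B)\big)\le\sum_j\rho^j\|f_j\|_2\|g_j\|_2\le\frac{12}d\sum_{j\ge0}2^{-j}+\frac1d=\frac{25}d.\qquad∎$$

## 6 Hardness of MAX $2$-LH$_d$

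In this section we construct the gap instance and derive the hardness result.

For a unitary $U$, let $h_U=|\Phi_U\rangle\langle\Phi_U|$, where $|\Phi_U\rangle=\sum_iU|i\rangle\otimes|i\rangle$. Writing $\top$ for transposition, we have for all density matrices $\sigma,\tau$
$$\operatorname{tr}\big(h_U(\sigma\otimes\tau^\top)\big)=\operatorname{tr}(\sigma U\tau U^\dagger)\in[0,1]. \tag{9}$$

Fix $\varepsilon>0$, to be chosen small in terms of $d$. Let $\Sigma$ be a finite $\varepsilon$-net of density matrices that is closed under transposition. Let $\mathcal U$ be a finite $\varepsilon$-net of unitaries with entries in $\mathbb Q(i)$. The *product-state CSP* has alphabet $\Sigma$ and payoff functions
$$\pi_U(\sigma,\tau)=\operatorname{tr}\big(h_U(\sigma\otimes\tau)\big),\qquad U\in\mathcal U.$$

**Lemma 6.1.** For sufficiently large $d$, the product-state CSP has an instance with $SDP\ge\rho-O_d(\varepsilon)$ and $OPT\le25/d+O_d(\varepsilon)$.

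*Proof.* We choose $\delta>0$ small in terms of $d$, $\varepsilon$ and $\Sigma$, and then choose $R$ large.

**The instance.** For $A\in\mathcal E^R$, define $L_A:\mathcal E\to\mathbb R^R$ by $L_AX=R^{-1/2}(\operatorname{tr}A_rX)_{r\le R}$. Let $W_A=L_A(L_A^\top L_A)^{-1/2}$, which is an isometry for almost every $A$. With $\mathrm{Ad}_UX=UXU^\dagger$, we have
$$W_{UAU^\dagger}\,\mathrm{Ad}_U=W_A. \tag{10}$$

Fix a finite $\delta$-net of isometries $\mathcal E\to\mathbb R^R$. The instance has a left and a right variable for each point of this net. A random constraint is generated as follows.

- Sample $\rho$-correlated $A,B\in\mathcal E^R$ and independent Haar unitaries $U,V$.
- Take the left variable $W$ nearest to $W_{UAU^\dagger}$ and the right variable $W'$ nearest to $W_{VBV^\dagger}$.
- Use the payoff function of the point of $\mathcal U$ nearest to $UV^\dagger$.

By the law of large numbers, $\|W_A^\top W_B-\rho I\|\le\delta$ with probability at least $1-\varepsilon$ when $R$ is large. We condition on this event.

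**The optimum.** An assignment induces measurable maps $\sigma,\tau$ from $\mathcal E^R$ to density matrices. Here $\sigma(A)$ is the label of the left variable nearest to $W_A$, and $\tau(A)^\top$ is the label of the nearest right variable. Define
$$f(A)=\mathbb E_U\,U^\dagger\sigma(UAU^\dagger)U,\qquad g(B)=\mathbb E_V\,V^\dagger\tau(VBV^\dagger)V .$$
By (9), the value of the assignment is $\mathbb E\operatorname{tr}(f(A)g(B))$, up to an error $O_d(\varepsilon)$ caused by rounding $UV^\dagger$ and by the conditioning. The maps $f$ and $g$ are equivariant, so Lemma 5.2 gives the bound on $OPT$.

**The SDP solution.** Let $\mathcal L$ be the space of real square-integrable functions on the unit sphere of $\mathbb C^d$ that are invariant under multiplication by phases. We use the uniform probability measure $\mu$.

We need two standard facts about spherical harmonics. First, $\mathcal L=\bigoplus_{t\ge0}\mathcal V_t$, where $\mathcal V_t$ consists of the phase-invariant harmonics of degree $2t$. Every function in $\mathcal V_t$ has the form $\varphi\mapsto\langle\Theta,(\varphi\varphi^\dagger)^{\otimes t}\rangle$ with $\Theta\in\mathcal E^{\otimes t}$. Sending an arbitrary $\Theta$ to the projection of this function on $\mathcal V_t$ therefore defines an equivariant surjection $\mathcal E^{\otimes t}\to\mathcal V_t$. The polar part of its adjoint is an equivariant isometry $\iota_t:\mathcal V_t\to\mathcal E^{\otimes t}$.

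Second, the Poisson kernel of radius $\sqrt\rho$ acts on $\mathcal V_t$ as multiplication by $\rho^t$. This kernel is the density, relative to $\mu\times\mu$, of a pair of uniform unit vectors $(\varphi,\varphi')$. It is bounded below by some $\kappa=\kappa(d)>0$. The real and imaginary parts of the entries of $\varphi\varphi^\dagger-I/d$ lie in $\mathcal V_1$, so
$$\mathbb E|\langle\varphi,\varphi'\rangle|^2=\frac1d+\rho\Big(1-\frac1d\Big)\ge\rho. \tag{11}$$

For an isometry $W:\mathcal E\to\mathbb R^R$, define the isometry
$$J_W=\bigoplus_tW^{\otimes t}\iota_t:\ \mathcal L\to\bigoplus_t(\mathbb R^R)^{\otimes t}.$$
Partition the sphere into phase-invariant cells $D_\sigma$, $\sigma\in\Sigma$, according to the label nearest to $\varphi\varphi^\dagger$. Assign the vector $J_W\mathbf 1_{D_\sigma}$ to the label $\sigma$ of the left variable $W$, and to the label $\sigma^\top$ of the right variable $W$. The vectors of each variable are orthogonal. They sum to the unit vector $\mathbf e=J_W1$, which does not depend on $W$.

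Consider a constraint generated by $A,B,U,V$, and let $M=(W\mathrm{Ad}_U)^\top(W'\mathrm{Ad}_V)$. By (10), $\|M-\rho I\|\le3\delta$. By equivariance of $\iota_t$,
$$\langle J_W\mathbf 1_{D_\sigma},J_{W'}\mathbf 1_{D_\tau}\rangle=\Big\langle\mathbf 1_{U^\dagger D_\sigma},\Big(\bigoplus_t\iota_t^\top M^{\otimes t}\iota_t\Big)\mathbf 1_{V^\dagger D_\tau}\Big\rangle .$$
The operator on the right differs from $\bigoplus_t\rho^tI$ by at most $\delta'=\sup_t\big((\rho+3\delta)^t-\rho^t\big)$, which tends to $0$ with $\delta$. Therefore
$$\Big|\langle J_W\mathbf 1_{D_\sigma},J_{W'}\mathbf 1_{D_\tau}\rangle-\Pr\big(U\varphi\in D_\sigma,\ V\varphi'\in D_\tau\big)\Big|\le\delta'\sqrt{\mu(D_\sigma)\mu(D_\tau)}. \tag{12}$$

The probability in (12) is at least $\kappa\,\mu(D_\sigma)\mu(D_\tau)$, and there are finitely many cells. So for small $\delta$ all these inner products are nonnegative, and the solution is feasible. By (9) and (12), the SDP value of every constraint is $\mathbb E|\langle\varphi,\varphi'\rangle|^2$ up to $O_d(\varepsilon)$. By (11), this is at least $\rho-O_d(\varepsilon)$.

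Finally, we may perturb the weights of the finitely many constraints to make them rational. ∎

**Theorem 6.2.** Assume UGC. There is an absolute constant $c$ such that for every $d>c$, it is NP-hard to approximate $\lambda(H)$ for MAX $2$-LH$_d$ within a factor of $c/d$. This holds even if every term is a positive multiple of the projection onto a maximally entangled state.

*Proof.* Take $d$ large and $\varepsilon$ small. By Lemma 6.1 and Theorem 2.2, it is NP-hard to distinguish $OPT\ge\rho/2$ from $OPT\le26/d$ for the product-state CSP.

Given such an instance, replace each variable with $N$ qudits. Replace each constraint $(u,v,\pi_U)$ with the average of $h_U$ over all pairs consisting of a copy of $u$ and a distinct copy of $v$, keeping the weight of the constraint. Call the resulting Hamiltonian $H$.

Giving all copies of each variable its optimal label shows that $\lambda(H)\ge OPT$. A standard de Finetti argument, given in Appendix B, shows that
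$$\lambda(H)\le OPT+O_d(\varepsilon) \tag{13}$$
for some $N$ depending only on $d$ and $\varepsilon$.

So it is NP-hard to distinguish $\lambda(H)\ge\rho/2$ from $\lambda(H)\le27/d$. Any sufficiently large constant $c>54/\rho$ now satisfies the theorem. ∎

In particular, the factor $1/d$ obtained in [JKKSW] for maximally entangled terms is optimal up to a constant.

## A Proof of Lemma 2.3

We compare moments one pairing at a time, following Buchholz [Buc]. The case $s=0$ is trivial. Let $m=\lceil\log_2d\rceil$, so that $2ms\le d$.

Expand $(ZZ^\dagger)^m$ into products of $2m$ words, with $2ms$ positions in total. Wick's formula gives
$$\mathbb E\operatorname{tr}(ZZ^\dagger)^m=\sum_p\omega_p\,b(p),$$
where $p$ ranges over the pairings of the positions. The weight $\omega_p$ is a power of $d$ that depends only on $p$. The number $b(p)$ is the sum of the products of the $2m$ coefficients (or their conjugates), taken over all choices of letters that agree on paired positions. For a single GUE matrix $X$, the same formula reads $\mathbb E\operatorname{tr}X^{2ms}=\sum_p\omega_p$.

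If $p$ pairs two positions of the same word, then $b(p)=0$, because each word has distinct letters. Otherwise, $b(p)$ is a full contraction of $2m$ tensors, each of Euclidean norm $\|b\|_2$, in which no tensor is contracted with itself. By the Cauchy–Schwarz inequality, contracting two tensors along all their common indices gives a tensor whose norm is at most the product of their norms. Absorbing the tensors one at a time yields $|b(p)|\le\|b\|_2^{2m}$.

Hence, by (1),
$$\mathbb E\|Z\|^{2m}\le\|b\|_2^{2m}\,\mathbb E\operatorname{tr}X^{2ms}\le d\,(K\sqrt d)^{2ms}\|b\|_2^{2m}.$$
Since $d^{1/(2m)}\le2$, the lemma follows. ∎

## B Proof of Inequality (13)

Fix an informationally complete measurement $\{F_x\}$ on $\mathbb C^d$ with finitely many outcomes. There are Hermitian matrices $Y_x$ such that $\sum_x\operatorname{tr}(F_x\sigma)Y_x=\sigma$ for all $\sigma$. Adding $(1-\operatorname{tr}Y_x)I/d$ to each $Y_x$ preserves this identity, so we may assume $\operatorname{tr}Y_x=1$.

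Measure every qudit of a top eigenvector of $H$. For each variable $u$, let $\hat\sigma_u$ be the average of the matrices $Y_x$ over the $N$ outcomes at the copies of $u$.

For two distinct qudits with outcomes $x$ and $x'$, the matrix $\mathbb E[Y_x\otimes Y_{x'}]$ is their reduced state. Thus the energy of the averaged term for a constraint $(u,v,\pi_U)$ equals
$$\mathbb E\operatorname{tr}\big(h_U(\hat\sigma_u\otimes\hat\sigma_v)\big)+O_d(1/N).$$
The error term appears only if $u=v$.

Reveal the outcomes at the copies of $u$ one at a time. Given the earlier outcomes, the expectation of the next $Y_x$ is a density matrix, namely the conditional state of the next qudit. So $\hat\sigma_u$ is an average of density matrices plus an average of $N$ bounded martingale differences. Its expected distance from the set of density matrices is therefore $O_d(N^{-1/2})$.

Assign to each $u$ the label in $\Sigma$ nearest to $\hat\sigma_u$. This random assignment has expected value at least $\lambda(H)-O_d(\varepsilon+N^{-1/2})$. Taking $N\ge\varepsilon^{-2}$ proves (13). ∎
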